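\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{On the matrix range of random matrices at growing levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
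Gerhold and Shalit proved that each fixed level of the matrix range of $d$ independent $N\times N$ Wigner or Haar unitary matrices converges to the same level for the free model. We ask: {\em how fast may the level grow with $N$?} For $d\geq 2$ we show that convergence in the Hausdorff metric holds at level $n$ if and only if $n=o(N)$. For the GUE we show that the distance at level $n\sim\alpha N$ is of order $\sqrt\alpha$, up to a factor $\sqrt{\log(e/\alpha)}$.
\end{abstract}
\maketitle

\section{Introduction}

For a tuple $A=(A_1,\ldots,A_d)$ of operators on a Hilbert space $\mathcal H$, let
\[
\cW_n(A)=\{(\phi(A_1),\ldots,\phi(A_d)) : \phi\colon B(\mathcal H)\to M_n \text{ is unital completely positive (UCP)}\}.
\]
These sets are the levels of Arveson's {\em matrix range} $\cW(A)$ \cite{Arv72}. Let $T^N$ be a tuple of independent $N\times N$ Wigner matrices with finite fourth moments, or of independent Haar unitaries. Let $t$ be, respectively, a free semicircular tuple $s$ or a tuple $u$ of free Haar unitaries. Building on \cite{And13,CM14}, Gerhold and Shalit \cite{GS21} proved that $\cW_n(T^N)\to\cW_n(t)$ almost surely in the Hausdorff metric $d_H$, for each fixed $n$.

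The tuple $T^N$ itself lives at level $N$, and this suggests a question: {\em how many levels of a random matrix range does the free model describe?} Our main result (Theorems \ref{thm:wigner}, \ref{thm:haar} and \ref{thm:final}) is that for the same ensembles and every $d\geq2$, almost surely,
\[
d_H\bigl(\cW_{n_N}(T^N),\cW_{n_N}(t)\bigr)\longrightarrow 0
\quad\Longleftrightarrow\quad n_N/N\longrightarrow 0 .
\]
For the GUE and $n_N/N\to\alpha\in(0,1)$, the distance eventually lies between $c\sqrt\alpha$ and $Cd\sqrt{\alpha\log(e/\alpha)}$. The upper bound comes from an inclusion with explicit constants that is valid for every $N$ (Theorem \ref{thm:gue}).

By duality, the problem concerns the norms $\|\sum a_i\otimes T_i^N\|$ with $a_i\in M_n$. For coefficients chosen in advance, convergence with growing $n$ is known \cite{Pis14,BBH23,BC24}, and Chen, Garza-Vargas and van Handel \cite{CGH24} reach $n=e^{o(N)}$. The matrix range requires all coefficients at once, including those that depend on $T^N$. A net of coefficients has $e^{Cn^2}$ points, while a single norm deviates with probability $e^{-cN}$. A direct net argument, of the kind used by Pisier \cite{Pis14}, therefore stops at $n=o(\sqrt N)$. The closest quantitative result that we know is due to Collins and Yamagishi \cite{CY26}. They bound the expected norm for the GUE with an error of order $\sqrt{dn/N}$ when the $a_i$ are positive, and show that their Gaussian comparison fails for signed coefficients, which we need. In the negative direction, failure at level $N$ is familiar from the identity $\|\sum\overline{U}_i\otimes U_i\|=d$.

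Section \ref{sec:cont} contains two deterministic lemmas, which give convergence for $n=o(N)$ in Section \ref{sec:random}. The GUE estimate is proved in Section \ref{sec:rate} by counting extremal subspaces. In Section \ref{sec:comparison} we show that convergence fails at every level proportional to $N$.

\subsection*{Some definitions and notation}

We regard a tuple as a row operator, and write $\|\cdot\|$ and $\|\cdot\|_p$ for its operator norm and its unnormalized Schatten norms. Distances refer to $\|\cdot\|$ unless stated otherwise. We put
\[
\ex_n(X,Y)=\max_{A\in\cW_n(X)}d(A,\cW_n(Y)),
\]
so that $d_H(\cW_n(X),\cW_n(Y))$ is the larger of $\ex_n(X,Y)$ and $\ex_n(Y,X)$. Taking direct sums and compressions shows that $\ex_n$ is nondecreasing in $n$. For tuples on the same space, $\ex_n(X,Y)\le\|X-Y\|$.

For selfadjoint tuples we write
\[
a\cdot X=\sum a_i\otimes X_i,\qquad \langle a,b\rangle=\sum\Tr a_ib_i,\qquad \Phi_a(x)=\sum a_ixa_i .
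\]
By $\|\Phi_a\|$ we mean the norm on Hilbert--Schmidt space. Since $\Phi_a$ is selfadjoint there and preserves positivity, we have the Schur test
\begin{equation}\label{eq:schur}
\Phi_a(x)\le\theta x \text{ for some positive invertible } x\quad\Longrightarrow\quad\|\Phi_a\|\le\theta .
\end{equation}
We realize $s_i=\ell_i+\ell_i^*$, where the $\ell_i$ are the creation operators on the full Fock space $\cF$ with vacuum $\Omega$. The letters $c,C$ denote positive constants whose values may change.

\section{Continuity of matrix ranges at growing levels}\label{sec:cont}

One half of the Hausdorff distance is controlled at all levels simultaneously. This is essentially contained in the work of Passer and Paulsen \cite{PP21}. It applies to $s$ and $u$, which generate exact C*-algebras \cite{BO08}.

\begin{lemma}\label{lem:inner}
If $C^*(1,t)$ is exact and $\ex_m(t,T^N)\to0$ for every $m$, then $\sup_n\ex_n(t,T^N)\to0$.
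\end{lemma}

\begin{proof}
Given $\eps>0$, exactness provides UCP maps $\phi\colon C^*(1,t)\to M_m$ and $\psi\colon M_m\to B(\mathcal H)$ with $\|\psi\phi(t)-t\|<\eps$. For large $N$ there is $B\in\cW_m(T^N)$ with $\|B-\phi(t)\|<\eps$. For any UCP map $\chi\colon B(\mathcal H)\to M_n$, the point $\chi\psi(B)\in\cW_n(T^N)$ is within $2\eps$ of $\chi(t)$.
\end{proof}

Call a unit vector in $\bC^k\otimes\bC^N$ {\em $K$-flat} if its squared Schmidt coefficients are at most $K/k$. Quadratic forms at flat vectors concentrate at speed $kN$ instead of $N$. The next lemma reduces the other half of the problem to such vectors. It is a relative of the level set arguments of spectral graph theory (compare \cite{BL06}).

\begin{lemma}\label{lem:flat}
Let $a\in(M_n^d)_\sa$, $T\in(M_N^d)_\sa$ and $L>0$. There are $k\le n$, a compression $a'\in(M_k^d)_\sa$ of $a$, and an $e^{2L}$-flat vector $v$, such that
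\[
\langle(a'\cdot T)v,v\rangle\ge\lambda_{\max}(a\cdot T)-\|a\|\|T\|/L .
\]
\end{lemma}

\begin{proof}
Let $\sum_j\sigma_je_j\otimes v_j$, with $\sigma_j>0$, be the Schmidt decomposition of a unit top eigenvector. Then
\[
\lambda_{\max}(a\cdot T)=\sum_{j,l}\sigma_j\sigma_lw_{jl},\qquad w_{jl}=\sum_i\langle a_ie_l,e_j\rangle\langle T_iv_l,v_j\rangle .
\]
The matrix $w$ is Hermitian, and $\sum_l|w_{jl}|\le\|a\|\|T\|$ by Cauchy--Schwarz.

Cut the real line into intervals of length $L$ with a uniformly random offset, and group the indices according to the interval containing $\log\sigma_j$. Two indices are separated with probability at most $|\log(\sigma_j/\sigma_l)|/L$. Since $|x|\le\cosh x$, we have $\sigma_j\sigma_l|\log(\sigma_j/\sigma_l)|\le(\sigma_j^2+\sigma_l^2)/2$. So for some offset the separated pairs contribute at most $\|a\|\|T\|/L$ to the sum. One of the groups $I$ then satisfies
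\[
\sum_{j,l\in I}\sigma_j\sigma_lw_{jl}\ge\bigl(\lambda_{\max}(a\cdot T)-\|a\|\|T\|/L\bigr)\sum_{j\in I}\sigma_j^2 .
\]
Compress $a$ to the span of $\{e_j\}_{j\in I}$ and normalize $\sum_{j\in I}\sigma_je_j\otimes v_j$.
\end{proof}

\section{Random matrix ranges}\label{sec:random}

We first give a general criterion. For a selfadjoint tuple $t$, put $\cB_k=\{a\in(M_k^d)_\sa:\|a\cdot t\|\le1\}$.

\begin{theorem}\label{thm:general}
Let $t$ be a linearly independent selfadjoint tuple, and let $T^N$ be random elements of $(M_N^d)_\sa$. Assume the following.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that $\bP(f(T^N)>\operatorname{median}f(T^N)+x)\le Ce^{-cNx^2}$ for all $N$, all $x>0$ and all convex $f$ that are $1$-Lipschitz for $\|\cdot\|_2$.
\item[(ii)] For every $\eps>0$, $\ \sup_{k\le N}\sup_{a\in\cB_k}\bP(\|a\cdot T^N\|>1+\eps)\to0$.
\end{enumerate}
Then for every $\eps>0$ there is $\alpha>0$ such that almost surely, for all large $N$,
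\begin{equation}\label{eq:uniform}
\|a\cdot T^N\|\le(1+\eps)\|a\cdot t\|\qquad\text{for all } n\le\alpha N\text{ and all } a\in(M_n^d)_\sa .
\end{equation}
If $\cW(t)=-\cW(t)$, then \eqref{eq:uniform} implies $\cW_n(T^N)\subseteq(1+\eps)\cW_n(t)$ for $n\le\alpha N$.
\end{theorem}

\begin{proof}
The coordinate functionals on the span of the $t_i$ are completely bounded, so $\|a\|\le R$ on $\bigcup_k\cB_k$ for some $R$. By (i), (ii) and the Borel--Cantelli lemma, we may enlarge $R$ so that almost surely $\|T^N\|\le R$ for large $N$.

Let $\eps<1$, $L=R^2/\eps$ and $K=e^{2L}$. For $k\le N$ and $a\in\cB_k$, let $g_a(T)$ be the maximum of $\langle(a\cdot T)v,v\rangle$ over $K$-flat $v$. Expanding in Schmidt bases gives
\[
|\langle(a\cdot Y)v,v\rangle|\le\frac Kk\|a\|_2\|Y\|_2\le\frac{KR}{\sqrt k}\|Y\|_2 ,
\]
so $g_a$ is convex and $KR/\sqrt k$-Lipschitz. By (ii), its median is at most $1+\eps$ for large $N$, uniformly in $k$ and $a$. Hence $\bP(g_a(T^N)>1+2\eps)\le Ce^{-2\gamma kN}$, where $2\gamma=c\eps^2/(KR)^2$.

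The set $\cB_k$ is the unit ball of a norm on a real space of dimension $dk^2$, so it has an $\eps$-net in that norm with at most $(3/\eps)^{dk^2}$ points. Choose $\alpha\le1$ with $\alpha d\log(3/\eps)\le\gamma$. Outside an event of probability $C\sum_{k\geq1}e^{-\gamma kN}$, which is summable in $N$, we have $g_a(T^N)\le1+2\eps$ on all the nets with $k\le\alpha N$. If also $\|T^N\|\le R$, then $g_a(T^N)\le1+(2+R^2)\eps$ on all of $\cB_k$. Compressions of elements of $\cB_n$ belong to $\cB_k$, so Lemma \ref{lem:flat}, applied to $\pm a$, gives $\|a\cdot T^N\|\le1+(3+R^2)\eps$ for $a\in\cB_n$. Rescaling $\eps$ proves \eqref{eq:uniform}.

Finally, suppose that $A\in\cW_n(T^N)\setminus(1+\eps)\cW_n(t)$. The Effros--Winkler theorem \cite{EW97} gives $a\in(M_n^d)_\sa$ with $a\cdot B\le1$ for all $B\in\cW(t)$ and $a\cdot A\not\le1+\eps$. By symmetry $a\in\cB_n$, and this contradicts \eqref{eq:uniform}.
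\end{proof}

As in \cite{GS21}, a {\em Wigner ensemble} $X^N$ is a selfadjoint tuple for which the variables $\sqrt N(X^N_i)_{jj}$, $\sqrt{2N}\re(X^N_i)_{jl}$ and $\sqrt{2N}\operatorname{Im}(X^N_i)_{jl}$, $j<l$, are independent and centered. The diagonal ones have a common law, and the others have a common law of variance one. As in \cite{And13}, these variables are taken from one infinite array.

\begin{theorem}\label{thm:wigner}
Let $X^N$ be a Wigner ensemble with finite fourth moments. Almost surely, for every sequence $n_N=o(N)$,
\[
\lim_{N\to\infty}d_H\bigl(\cW_{n_N}(X^N),\cW_{n_N}(s)\bigr)=0 .
\]
\end{theorem}

\begin{proof}
Convergence at fixed levels \cite{GS21} and Lemma \ref{lem:inner} give $\sup_n\ex_n(s,X^N)\to0$. It remains to bound $\ex_n(X^N,s)$.

Form $\hat X^N$ by deleting the diagonal and by truncating, centering and normalizing the other variables. By the Bai--Yin theorem \cite[Chapter 5]{BS10}, $\limsup\|X_i^N-\hat X_i^N\|\le2\delta$ almost surely, where $\delta^2/N$ is the variance of an off-diagonal entry of the difference. We can make $\delta$ as small as we like. So we may assume that the variables are bounded and the diagonal is zero, and it suffices to check the hypotheses of Theorem \ref{thm:general}. Hypothesis (i) is Talagrand's inequality \cite{Tal95}.

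For (ii) we use two results. First, let $H$ be a sum of independent centered selfadjoint $D\times D$ matrices of norm at most $R$, and let $H'$ be the centered Gaussian matrix with the same covariance. Put $\sigma^2=\|\bE H^2\|$ and $\sigma_*^2=\sup_{\|v\|=\|w\|=1}\bE|\langle Hv,w\rangle|^2$. By \cite[Corollary 2.7]{BH24}, with probability at least $1-De^{-x}$,
\[
\bigl|\|H\|-\|H'\|\bigr|\le C\bigl(\sigma_*x^{1/2}+R^{1/3}\sigma^{2/3}x^{2/3}+Rx\bigr).
\]
For $H=a\cdot X^N$ with $a\in\cB_k$ and $k\le N$, we have $D\le N^2$, $\sigma\le\|a\|\le 1$, $\sigma_*\le N^{-1/2}$ and $R\le CN^{-1/2}$. With $x=3\log N$ the error tends to zero uniformly. Moreover, $H'$ differs from $a\cdot G^N$, for a GUE tuple $G^N$, only through the diagonals of the $G^N_i$, whose norms tend to zero in probability. Second, \cite[Theorem 1.1]{CGH24} states that for $\eps\le1$ and $k\le e^{cN\eps^2}$,
\[
\bP\bigl(\|a\cdot G^N\|>(1+\eps)\|a\cdot s\|\bigr)\le\frac N{c\eps}e^{-cN\eps^2},
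\]
with $c$ depending only on $d$. This proves (ii).
\end{proof}

\begin{theorem}\label{thm:haar}
Let $U^N$ be a tuple of independent Haar unitaries. Almost surely, for every sequence $n_N=o(N)$,
\[
\lim_{N\to\infty}d_H\bigl(\cW_{n_N}(U^N),\cW_{n_N}(u)\bigr)=0 .
\]
\end{theorem}

\begin{proof}
Again $\sup_n\ex_n(u,U^N)\to0$ by \cite{GS21} and Lemma \ref{lem:inner}. Apply Theorem \ref{thm:general} to the real and imaginary parts. Hypothesis (i) holds for all Lipschitz functions on a product of unitary groups \cite{MM13}. Hypothesis (ii) follows from \cite[Theorem 1.3]{CGH24}. For fixed $\eps$ and large $N$, this is the Haar version of the estimate just quoted, with $N\eps^2$ replaced by $N\eps^2/\log^2(N\eps^2)$ in both exponents.
\end{proof}

\begin{remark}
The estimates of \cite{CGH24} hold for polynomials of any fixed degree $q$. We may therefore apply Theorem \ref{thm:general} to a selfadjoint basis for the span of the reduced words of length at most $q$. It follows that almost surely $\|p(U^N)\|\le(1+o(1))\|p(u)\|$, simultaneously for all $*$-polynomials $p$ of degree at most $q$ with coefficients in $M_{n_N}$, whenever $n_N=o(N)$.
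\end{remark}

\section{The rate of convergence for the GUE}\label{sec:rate}

In this section $X$ is a GUE tuple, with density proportional to $\exp(-N\|X\|_2^2/2)$ on $(M_N^d)_\sa$. We need two lemmas. The first is a dual form of Lehner's formula \cite{Leh99}; compare \cite[Section 3]{CY26}.

\begin{lemma}\label{lem:support}
For $b\in(M_k^d)_\sa$ we have $\max_{S\in\cW_k(s)}\langle b,S\rangle=2\|b\|_1$. If $\rho=(\sum b_i^2)^{1/2}$ is invertible, the only maximizer is $S_i=\rho^{-1}b_i+b_i\rho^{-1}$.
\end{lemma}

\begin{proof}
The UCP images of $\ell$ are exactly the row contractions \cite{Pop91}, so $\cW_k(s)=\{(T_i+T_i^*)_i:\|T\|\le1\}$. The formula is now the duality of $\|\cdot\|$ and $\|\cdot\|_1$. If $\rho$ is invertible, $U=\rho^{-1}b$ is a row coisometry and $\langle b,S\rangle=2\re\Tr(\rho\sum T_iU_i^*)$. This equals $2\Tr\rho$ only if the contraction $\sum T_iU_i^*$ is $1$, and then $\|T-U\|_2^2=\|T\|_2^2-k\le0$.
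\end{proof}

The second uses the bosonization formula of mathematical physics (see \cite{LSZ08}), whose short proof we include.

\begin{lemma}\label{lem:det}
Let $Y$ be a tuple of independent $M\times M$ GUE matrices with entries of variance $1/N$, and put $c_p=\prod_{j=0}^{p-1}(M+j)!/j!$. If $a\in(M_p^d)_\sa$, $\|\Phi_a\|\le1$ and $y\ge1+\sum a_i^2$, then
\[
|\bE\det(y\otimes1-a\cdot Y)|\le c_pN^{-pM}\exp\bigl(N\Tr y-\tfrac N2\|a\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Take anticommuting variables $\bar\psi_{\beta j},\psi_{\beta j}$ with $\beta\le p$ and $j\le M$, and normalize the Berezin integral so that $\int e^{\bar\psi H\psi}=\det H$. For an entire function $f$ on $M_p$, let $I(f)$ be the integral of $f(Q)$ at $Q_{\gamma\beta}=\sum_j\bar\psi_{\beta j}\psi_{\gamma j}$. Averaging over $Y$ under the integral gives
\[
\bE\det(y\otimes1-a\cdot Y)=I\Bigl(\exp\bigl(\Tr yQ-\tfrac1{2N}\Tr Q\Phi_a(Q)\bigr)\Bigr).
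\]
We claim that $I(f)=c_p\int_{U(p)}\det(Q)^{-M}f(Q)\,dQ$. Both sides depend only on the homogeneous part of $f$ of degree $pM$, so it suffices to test $f=e^{\Tr zQ}$. The left side is then $\det(z)^M$. For the right side, use $e^{\Tr x}=\sum_\mu\chi_\mu(x)/h_\mu$, where $\chi_\mu$ is the Schur character and $h_\mu$ is the product of the hook lengths. By Schur orthogonality only the $p\times M$ rectangle contributes, and for it $\chi_\mu=\det^M$ and $h_\mu=c_p$. This proves the claim. Replacing $Q$ by $NQ$, we get
\[
\bE\det(y\otimes1-a\cdot Y)=c_pN^{-pM}\int_{U(p)}\det(Q)^{-M}e^{Ng(Q)}dQ,\qquad g(Q)=\Tr yQ-\tfrac12\Tr Q\Phi_a(Q).
\]
For unitary $Q$, the matrix $D=1-Q$ satisfies $\re D=D^*D/2$. Therefore
\[
g(1)-\re g(Q)=\tfrac12\Tr\Bigl(\bigl(y-\sum a_i^2\bigr)D^*D\Bigr)+\tfrac12\re\Tr D\Phi_a(D)\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gue}
Let $1\le n<N$ and $\eps\ge\sqrt{12d\,\frac nN\log\frac{eN}n}$. Then
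\[
\bP\bigl(\cW_n(X)\subseteq(1+\eps)\cW_n(s)\bigr)\ge1-2e^{-N\eps^2/4}.
\]
\end{theorem}

We use the Kac--Rice method, in the manner familiar from spin glasses \cite{ABC13}, to count compressions of $X$ that are farthest from $(1+\eps)\cW(s)$.

\begin{proof}
{\em Step 1: an extremal subspace.} Put $\lambda=1+\eps$. For $A\in(M_k^d)_\sa$, let $\lambda S$ be the point of $\lambda\cW_k(s)$ nearest to $A$ in $\|\cdot\|_2$, and put
\[
b=A-\lambda S,\qquad \rho=\Bigl(\sum b_i^2\Bigr)^{1/2},\qquad F(A)=\tfrac12\|b\|_2^2 .
\]
The function $F$ is convex and invariant under unitary conjugation. Its gradient is $b$, which is Lipschitz in $A$. By convex duality and Lemma \ref{lem:support},
\begin{equation}\label{eq:F}
F(A)=\max_{b'}\bigl(\langle b',A\rangle-2\lambda\|b'\|_1-\tfrac12\|b'\|_2^2\bigr),
\end{equation}
with the maximum at $b'=b$. Let $\cO$ be the open set of $A$ for which $\rho$ is invertible.

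Every point of $\cW_n(X)$ is a matrix convex combination of $n$-dimensional compressions of $X$. If the inclusion fails, $F(V^*XV)$ therefore has a positive maximum over isometries $V\colon\bC^k\to\bC^N$, $k\le n$. Take a maximizer with $k$ minimal. Then $V^*XV\in\cO$, for otherwise \eqref{eq:F} would let us compress to the range of $\rho$ without decreasing $F$. It thus suffices to bound the probability of the event $\Sigma_k$ that $f(V)=\frac12F(V^*XV)$, as a function on the Grassmannian $\mathrm{Gr}$ of $k$-planes, has a maximizer with $V^*XV\in\cO$.

Such a maximizer is almost surely the only maximizer in $\mathrm{Gr}$. Indeed, $X\mapsto\max_{\mathrm{Gr}}2f$ is convex, hence differentiable almost everywhere. Every maximizer gives a subgradient $VbV^*$, whose range is that of $V$ when $\rho$ is invertible.

{\em Step 2: counting maximizers.} Let $M=N-k$. Relative to a given $k$-plane, write
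\[
X_i=\begin{pmatrix}A_i&B_i^*\\B_i&Y_i\end{pmatrix},\qquad V_\zeta=\begin{pmatrix}1\\ \zeta\end{pmatrix}(1+\zeta^*\zeta)^{-1/2}\quad(\zeta\in M_{M\times k}).
\]
The invariant metric on $\mathrm{Gr}$ that equals $\|d\zeta\|_2$ at $\zeta=0$ has total volume $\pi^{kM}/c_k$. Put $y=\frac12\sum(A_ib_i+b_iA_i)$ and $L\zeta=\zeta y-\sum Y_i\zeta b_i$. Then
\[
\tfrac12\langle b,V_\zeta^*XV_\zeta\rangle=\tfrac12\langle b,A\rangle+\re\Tr\zeta^*\sum B_ib_i-\tfrac12\Tr\zeta^*L\zeta+O(\|\zeta\|^3).
\]
In particular $\nabla f(0)=\sum B_ib_i$. The gradient of $f$ is locally Lipschitz. Since $F$ lies above each of its tangent planes and $\nabla F$ is continuous, we have $-\nabla^2f(\zeta)\le L+o(1)$ as $\zeta\to0$, wherever the Hessian exists.

Suppose that $\zeta=0$ is the unique maximizer and that $A\in\cO$. We use Alexandrov's contact set argument. Let $C_\delta$ consist of the points that maximize $f(\zeta)-\re\Tr\xi^*\zeta$ over $\|\zeta\|_2\le1$ for some $\|\xi\|_2\le\delta$. These compact sets shrink to $0$ as $\delta\to0$. For small $\delta$, $\nabla f$ maps $C_\delta$ onto the ball of radius $\delta$, whose volume we denote by $\omega_\delta$. Also $0\le-\nabla^2f\le L+o(1)$ almost everywhere on $C_\delta$. The real determinant of $L$ is $(\det L)^2$, so the area formula gives $\omega_\delta\le((\det L)^2+o(1))\operatorname{vol}C_\delta$. Hence, for every $\theta>0$, almost surely
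\[
1_{\Sigma_k}\le\liminf_{\delta\to0}\frac1{\omega_\delta}\int_{\mathrm{Gr}}1_{\{A\in\cO,\ \|\sum B_ib_i\|_2\le\delta\}}\bigl((\det L)^2+\theta(\det\rho)^{2M}\bigr)\,dV,
\]
where the integrand is now computed relative to the variable plane $V$.

For a fixed plane, $A$, $B$ and $Y$ are independent. Given $A\in\cO$, the density of $\sum B_ib_i$ is at most $(N/\pi)^{kM}(\det\rho)^{-2M}$. We apply Fatou's lemma and unitary invariance, and then let $\theta\to0$:
\begin{equation}\label{eq:KR}
\bP(\Sigma_k)\le\frac{N^{kM}}{c_k}\,\bE\bigl[1_{\cO}(A)(\det\rho)^{-2M}(\det L)^2\bigr].
\end{equation}

{\em Step 3: the determinant.} Fix $A\in\cO$ and put $a_i=\rho^{-1/2}b_i\rho^{-1/2}$. Then $\Phi_a(\rho)=\rho$, so $\|\Phi_{a\oplus a}\|\le1$ by \eqref{eq:schur}. The point $S$ maximizes $\langle b,\cdot\rangle$ on $\cW_k(s)$, so $S_i=\rho^{-1}b_i+b_i\rho^{-1}$ by Lemma \ref{lem:support}. Substituting $A=\lambda S+b$, we find
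\[
\tilde y:=\rho^{-1/2}y\rho^{-1/2}=\lambda\Bigl(1+\sum a_i^2\Bigr)+\rho,\qquad\langle A,S\rangle=2\Tr\tilde y,\qquad\|S\|_2^2=2k+2\|a\|_2^2 .
\]
Consequently
\[
2\Tr\tilde y-\|a\|_2^2-\tfrac12\|A\|_2^2=k-\tfrac12\|A-S\|_2^2 .
\]
The variable $(\det\rho)^{-M}\det L$ has the law of $\det(\tilde y\otimes1-a\cdot Y)$. Apply Lemma \ref{lem:det} to $\tilde y\oplus\tilde y$ and $a\oplus a$, and insert the density of $A$ in \eqref{eq:KR}:
\[
\bP(\Sigma_k)\le\frac{c_{2k}e^{kN}}{c_kN^{kM}}\Bigl(\frac N{2\pi}\Bigr)^{dk^2/2}\int_{\cO}e^{-N\|A-S\|_2^2/2}\,dA .
\]

{\em Step 4: the estimate.} We have $A-S=\eps S+b$ and $\langle S,b\rangle\ge0$. Thus $\|A-S\|_2^2$ is at least $2k\eps^2$, and also at least $(\eps/\lambda)^2\|A\|_2^2$. Averaging these bounds shows that the integral, with its Gaussian normalization, is at most $e^{-kN\eps^2/2}(\sqrt2\lambda/\eps)^{dk^2}$. Since $m!e^m/m^{m+1/2}$ decreases in $m$,
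\[
\frac{c_{2k}e^{kN}}{c_kN^{kM}}=\prod_{j=0}^{k-1}\frac{(N+j)!\,e^N}{(k+j)!\,N^{N-k}}\le\prod_{j=0}^{k-1}e^k\Bigl(\frac Nk\Bigr)^{k+j+1/2}=e^{k^2}\Bigl(\frac Nk\Bigr)^{3k^2/2}.
\]
Now $\lambda/\eps\le2\sqrt{N/k}$, and $k\log(eN/k)$ increases for $k\le N$. Therefore
\[
\bP(\Sigma_k)\le\exp\Bigl(-\tfrac12kN\eps^2+3dk^2\log\frac{eN}k\Bigr)\le e^{-kN\eps^2/4}.
\]
Summing over $k\le n$ and using $N\eps^2\ge12$ completes the proof.
\end{proof}

\section{Comparison with the free model at proportional levels}\label{sec:comparison}

The obstructions in this section hold for deterministic matrices. Dropping coordinates does not increase $\ex_n$, so we take $d=2$ in the proofs. For unitaries we use the rigidity behind Pisier's linearization trick \cite{Pis96}.

\begin{proposition}\label{prop:unitary}
Let $d\ge2$ and $0<\alpha\le1$. There is $c(\alpha)>0$ such that every sequence $U^N$ of $d$-tuples of $N\times N$ unitaries satisfies $\liminf_N\ex_{\lfloor\alpha N\rfloor}(U^N,u)\ge c(\alpha)$.
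\end{proposition}

\begin{proof}
Fix $m$, let $k=\lfloor\alpha N/(4\cdot3^m)\rfloor$, and let $\eps=\ex_{\lfloor\alpha N\rfloor}(U^N,u)$. Write $U_g,u_g$ for the words indexed by $g$ in the free group. Let $S$ be its sphere of radius $2m$, so that $|S|\ge9^m$.

For independent Haar distributed isometries $V,V'\colon\bC^k\to\bC^N$, each $V^*U_gV'$ is distributed as the $k\times k$ corner $R$ of a Haar unitary. We have $\bE\|R\|_2^2=k^2/N$ and $\bE\|R\|_4^4\le2k^3/(N^2-1)$, so $\bE\|R\|_1\ge k\sqrt{k/(3N)}$ by H\"older's inequality. Fix $V,V'$ with
\[
\sum_{g\in S}\|V^*U_gV'\|_1\ge|S|\,k\sqrt{k/(3N)} .
\]

The ranges of $U_hV$ and $U_hV'$, $|h|\le m$, span a space $\mathcal K$ of dimension at most $\alpha N$. By Stinespring's theorem there is a representation $\pi$ of $C^*(u)$, on a space containing $\mathcal K$, such that the compressions of $\pi(u)$ and $U$ to $\mathcal K$ are within $\eps$. If $\xi$ and $U_i^{\pm1}\xi$ lie in $\mathcal K$, expanding the square gives $\|\pi(u_i^{\pm1})\xi-U_i^{\pm1}\xi\|^2\le2\eps\|\xi\|^2$. Splitting $g\in S$ into two words of length $m$, we obtain
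\[
\|V^*\pi(u_g)V'-V^*U_gV'\|\le2m\sqrt{2\eps}.
\]
On the other hand, trace duality and Haagerup's inequality \cite{Haa79} give, for suitable unitaries $z_g\in M_k$,
\[
\frac1k\sum_{g\in S}\|V^*\pi(u_g)V'\|_1\le\Bigl\|\sum_{g\in S}z_g\otimes u_g\Bigr\|\le\Bigl\|\sum_{g\in S}u_g\Bigr\|\le(2m+1)|S|^{1/2}.
\]
Thus $2m\sqrt{2\eps}\ge\sqrt{k/(3N)}-(2m+1)3^{-m}$. The right side tends to $\sqrt{\alpha/12}\,3^{-m/2}-(2m+1)3^{-m}$, which is positive for large $m$.
\end{proof}

The semicircular case needs some preparation. Let $a$ be a selfadjoint pair on an $n$-dimensional space, and let $v$ map this space into the one on which $X$ acts. Put
\[
\cN(a,v)=\|v\|_2^2+\sum\|va_i\|_2^2,\qquad\cQ(X,a,v)=\cN(a,v)-\sum\Tr v^*X_iva_i .
\]
If $X\in(M_N^2)_\sa$ and $n\le N$, then
\begin{equation}\label{eq:witness}
\cQ(X,a,v)\ge-\tfrac12\ex_n(X,s)\,\cN(a,v).
\end{equation}
To see this, write $v=V|v|$ with $V$ an isometry, and put $b_i=|v|a_i|v|$. Then $2\|b\|_1\le\cN(a,v)$ by Cauchy--Schwarz, and $\langle b,V^*XV\rangle\le(2+\ex_n(X,s))\|b\|_1$ by Lemma \ref{lem:support}.

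On Fock space, with any multiplicity, put $K_av=\sum\ell_iva_i$. From $\ell_i^*\ell_j=\delta_{ij}$ we get
\begin{equation}\label{eq:fock}
\cQ(s,a,v)=\|v-K_av\|_2^2,\qquad\|K_a^jv\|_2^2=\Tr\Phi_a^j(v^*v)\le n\|\Phi_a\|^j\|v\|^2 .
\end{equation}
We shall construct $a$ and $v$ for which $\cQ(s,a,v)/\cN(a,v)$ is very small and stays so when $a$ is perturbed. A perturbation chosen after looking at $X$ will then make $\cQ$ negative. Until the end of Proposition \ref{prop:lower}, the constants $c,C$ are absolute.

Let $H$ be the $\ell^2$-space of the binary tree of depth $r$. Let $e_0$ be the root vector and $\iota\colon\bC^{2^r}\to H$ the inclusion of the leaves. A proper $3$-coloring of the edges splits the adjacency matrix into matchings, $\Pi=\Pi_1+\Pi_2+\Pi_3$. We encode these three matrices in a pair.

Let $x_j=j/10$ for $j=1,\ldots,5$. Choose real orthonormal sequences $f_i(m)=\sum_j\gamma_{ij}x_j^m$ ($m\ge0$; $i=0,\ldots,3$) with all $\gamma_{0j}>0$. Choose a real unit vector $(\varphi_m)$, supported in $0\le m\le4$ and orthogonal to the four $f_i$, and write $\varphi(x)=\sum\varphi_mx^m$. Put
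\[
\sigma_0=\bigl(1-\tfrac{17}6\beta^2\bigr)^{1/2}1,\qquad\sigma_i=\beta\Pi_i,\qquad E_j=\sum_{i=0}^3\gamma_{ij}\sigma_i,
\]
where the absolute constant $\beta>0$ is so small that $c\le E_j\le C$. Let $\cE\colon H\to H^5$ be the column $(E_j^{1/2})_j$, and define
\[
a_1=\bigoplus_jx_j1_H,\qquad a_2=\cE\cE^*,\qquad\Gamma=\iota^*\cE^*\varphi(a_1),
\]
\[
v_0=\Omega e_0^*\cE^*,\qquad v=\sum_{j\ge0}K_a^jv_0,\qquad w=\Omega e_0^*+\ell_2v\cE .
\]
Finally, put $\mu_m=\cE^*a_1^m\cE=\sum_if_i(m)\sigma_i$, and note that $\sum_m\varphi_m\mu_m=0$.

\begin{lemma}\label{lem:tree}
There is an absolute $\theta<1$ with $\|\Phi_a\|\le\theta$. There is a number $\kappa\asymp(2/3)^r$ such that $\|v\|_2^2\asymp2^r\kappa$ and $p=\kappa^{-1/2}\varphi(\ell_1)w\iota$ is an isometry. Moreover,
\[
p^*v=\kappa^{1/2}\Gamma,\qquad\Gamma a_2=0,\qquad c\le\Gamma\Gamma^*\le C,\qquad\|v\Gamma^*\|^2\le C\kappa .
\]
\end{lemma}

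\begin{proof}
By orthonormality, $\Psi(D):=\sum_m\mu_mD\mu_m=\sum_i\sigma_iD\sigma_i$. On diagonal matrices, viewed as functions on the tree, $\Psi$ acts as $1-\beta^2(\frac{17}6-\Pi)$. Let $\Delta$ be the function equal to $2^{-j/2}$ at depth $j$. Then $\Pi\Delta\le2\sqrt2\Delta$ and $2\sqrt2<\frac{17}6$, so $\Psi(\Delta)\le(1-c)\Delta$. By Cauchy--Schwarz, $\mu_m\Delta\mu_m\le C4^{-m}\Delta$. Hence $\sum\theta^{-m}\mu_m\Delta\mu_m\le\theta\Delta$ for an absolute $\theta<1$ close to $1$. The matrix $x=\sum\theta^{-m}a_1^m\cE\Delta\cE^*a_1^m$ is invertible, because the $x_j$ are distinct and the $E_j$ are invertible. It satisfies
\[
a_1xa_1=\theta(x-\cE\Delta\cE^*),\qquad a_2xa_2\le\theta\cE\Delta\cE^* .
\]
So $\|\Phi_a\|\le\theta$ by \eqref{eq:schur}, and the series for $v$ converges.

From $v-\ell_1va_1=w\cE^*$ we get
\begin{equation}\label{eq:v}
v=\sum_m\ell_1^mw\cE^*a_1^m,\qquad w=\Omega e_0^*+\ell_2\sum_m\ell_1^mw\mu_m .
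\end{equation}
Since $\ell_1^*w=0$, the ranges of the $\ell_1^mw$ are mutually orthogonal. Thus $D=w^*w$ satisfies $D=e_0e_0^*+\Psi(D)$. As $\Psi$ has spectral radius less than one, $D$ is diagonal and is given by the function $\beta^{-2}(\frac{17}6-\Pi)^{-1}e_0$. The radial recurrence has characteristic roots $\frac23$ and $\frac34$, and the value at depth $j$ is
\[
D_j=\beta^{-2}\Bigl(\frac23\Bigr)^{j+1}\frac{1-(8/9)^{r+1-j}}{1-(8/9)^{r+2}}\asymp\Bigl(\frac23\Bigr)^j .
\]
Take $\kappa=D_r$. Then \eqref{eq:v} gives $\|v\|_2^2\asymp\Tr D\asymp2^r\kappa$, $p^*p=1$ and $p^*v=\kappa^{1/2}\Gamma$. Next, $\Gamma\cE=\iota^*\sum\varphi_m\mu_m=0$. Also $\Gamma\Gamma^*=\iota^*\sum\varphi(x_j)^2E_j\iota$, and $\varphi$ cannot vanish at five points. Finally, $v\Gamma^*=\sum_{m,j}x_j^m\varphi(x_j)\ell_1^mwE_j\iota$, and the range of $E_j\iota$ is supported at depths $r-1$ and $r$, where $D\le C\kappa$.
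\end{proof}

\begin{proposition}\label{prop:lower}
Let $d\ge2$, and let $X^N\in(M_N^d)_\sa$ be a bounded sequence that converges in distribution to $s$. Then $\liminf_N\ex_{\lfloor\alpha N\rfloor}(X^N,s)\ge c\sqrt\alpha$ for all $0<\alpha\le1$.
\end{proposition}

\begin{proof}
We first let $X$ be a GUE pair, and remove this assumption in Step 5. We fix a small absolute constant $\eta$. By monotonicity we may assume that $\alpha$ is small in terms of $\eta$. Put
\[
r=\lceil4\log(1/\alpha)\rceil,\qquad k=\lfloor\alpha N/(10\cdot2^r)\rfloor,\qquad\Lambda=2^r\kappa k .
\]
Tensor all the objects above with $1_k$, keeping their names. Then $a$ has size at most $10\cdot2^rk\le\alpha N$, $\|v\|_2^2\asymp\Lambda$, and $k\le C(3/4)^r\Lambda\le C\alpha\Lambda$. Estimates on random quantities are meant to hold with probability tending to one as $N\to\infty$, with $\alpha$ fixed.

{\em Step 1: from Fock space to matrices.} Identify a vector $\xi\in\cF$ of finite degree with the polynomial for which $\xi(s)\Omega=\xi$. Let $Z$ be an independent $N\times k$ matrix of i.i.d.\ complex Gaussians of variance $1/N$. Define $J(\xi\otimes z)=\xi(X)Zz$, so that $Js_i=X_iJ$. We need two facts.

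\begin{enumerate}
\item[(A)] Let $\xi,\xi'$ be operators into $\cF\otimes\bC^k$ of bounded norm and degree, independent of $(X,Z)$. Then $\Tr\xi^*(J^*J-1)\xi'=o(N)$.
\item[(B)] Let $F\subseteq\cF$ be a fixed space of vectors of degree at most $m$, where $m\ge1$ and $m^3k\dim F\le c\eta^2N$. Then the compression of $J^*J-1$ to $F\otimes\bC^k$ has norm at most $\eta$.
\end{enumerate}

For (A), $\Tr\xi^*J^*J\xi'$ is a sum of boundedly many terms $\Tr(Z^*q(X)Zz)$, with $q$ a fixed polynomial and $z\in M_k$ bounded. Given $X$ and $z$, such a term has mean $N^{-1}\Tr q(X)\Tr z$ and bounded variance, and $N^{-1}\Tr q(X)\to\langle q(s)\Omega,\Omega\rangle$.

For (B), the image of a unit vector $\sum\xi_l\otimes e_l$ is Gaussian with covariance $N^{-1}\sum\xi_l(X)\xi_l(X)^*$. Uniformly in the vector, this has trace $1+o(1)$ and norm at most $Cm^3/N$. Here we use strong convergence and the inequality $\|\xi(s)\|\le(m+1)^{3/2}\|\xi\|$ of Bo\.zejko \cite{Boz99}. By Bernstein's inequality, the squared length of the image is within $\eta/2$ of $1$ except with probability $2e^{-c\eta^2N/m^3}$. A $\frac14$-net with at most $9^{2k\dim F}$ points proves (B).

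{\em Step 2: truncation.} Following \eqref{eq:v}, define
\[
w_0=\Omega e_0^*,\qquad q_j=\sum_{m\le r^2}\ell_1^mw_j\mu_m,\qquad w_{j+1}=\ell_2q_j,
\]
\[
\hat w=\sum_{j\le r^2}w_j,\qquad\hat p=\kappa^{-1/2}\varphi(\ell_1)\hat w\iota,\qquad\hat v=\sum_{j\le r^2}K_a^jv_0 .
\]
The operators $\hat w,\hat v$ arise from $w,v$ by deleting only words of length greater than $r^2$. By \eqref{eq:fock}, applied before tensoring, the errors have norm at most $C2^{r/2}\theta^{r^2/2}$. So $\|\hat p-p\|\le\eta$ and $\|\hat v-v\|_2\le\eta\sqrt\Lambda$. Also $\hat p^*q_j=0$, because $\sum\varphi_m\mu_m=0$.

The ranges of $\hat p$, $\hat v$ and the $q_j$, $j<r^2$, span a space $F\otimes\bC^k$, where $F$ has dimension at most $Cr^22^r$ and degree at most $Cr^4$. Since $r^{14}\alpha$ is small, (B) applies. Let $P$ be the projection onto the span of the ranges of the $Jq_j$, $j<r^2$, and let $W$ be the isometric part of $(1-P)J\hat p$. (If this matrix is not injective, let $W$ be an isometry into $\ker P$ chosen measurably in terms of $P$.) By (B), $\|PJ\hat p\|\le C\eta$, and so $\|W-J\hat p\|\le C\eta$.

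{\em Step 3: resampling a block.} We use Gaussian conditioning as in \cite{Bol14}. Since $\ell_1^*w_j=0$, the operator $\ell_1^mw_j$ is a Chebyshev polynomial in $s_1$ applied to $w_j$. Thus $Jq_j$ is determined by $X_1$ and $Jw_j$. Moreover,
\[
Jw_{j+1}=X_2Jq_j-Jq_{j-1}\mu_0\qquad(q_{-1}=0).
\]
Reveal $X_1$ and $Z$, and then successively $X_2Jq_j$ for $j<r^2$. Each step exposes $X_2$ on a subspace determined by the earlier steps. At the end $P$ and $W$ are known, and the compression of $X_2$ to $\ker P$ is conditionally GUE.

Let $X'$ be another independent GUE matrix, and put
\[
G=W^*X_2W,\qquad G'=W^*X'W,\qquad\tilde X=\bigl(X_1,\,X_2+W(G'-G)W^*\bigr).
\]
Then $(\tilde X,Z)$ has the law of $(X,Z)$ and is independent of $G$. The matrices $G,G'$ are independent GUE matrices of size $2^rk$, with entries of variance $1/N$. Hence $\|G\|,\|G'\|\le\sqrt\alpha$ and $\Tr G^2\ge c\alpha2^rk$.

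Define $\tilde J$ using $\tilde X$. Since $\tilde X_2P=X_2P$, the recursion gives $\tilde J\hat p=J\hat p$. By (B) for $\tilde J$ and Lemma \ref{lem:tree},
\begin{equation}\label{eq:overlap}
\|W^*\tilde J\hat v-\kappa^{1/2}\Gamma\|_2\le C\eta\sqrt\Lambda .
\end{equation}

{\em Step 4: the perturbation.} Let $h=\alpha^{-1/2}\Gamma^*G\Gamma$ and $a'=(a_1,a_2+\eta h)$. Then $\|\Phi_{a'}\|\le\theta+C\eta\le(1+\theta)/2$. Define $v'$ and $\hat v'$ like $v$ and $\hat v$, with $K_{a'}$ in place of $K_a$ and the same $v_0$. We have $v'-v=\eta\sum_jK_{a'}^j(\ell_2vh)$ and $\|vh\|^2\le C\kappa$. So \eqref{eq:fock} gives
\[
\|\hat v'-\hat v\|_2\le\|v'-v\|_2\le C\eta\sqrt\Lambda .
\]
Put $V=\tilde J\hat v'$. Both $a'$ and $\hat v'$ are functions of $G$, so (A) applies to $\tilde J$. It yields $\cN(a',V)\le C\Lambda$ and
\[
\cQ(\tilde X,a',V)=\|v_0-K_{a'}^{r^2+1}v_0\|_2^2+o(N)\le Ck\le C\alpha\Lambda .
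\]
Together with \eqref{eq:overlap}, it also shows that $R=W^*V$ satisfies $\|R-\kappa^{1/2}\Gamma\|_2\le C\eta\sqrt\Lambda$. Using $\Gamma a_2=0$, we obtain
\begin{align*}
\cQ(\tilde X,a',V)-\cQ(X,a',V)&=\Tr\bigl((G-G')R(a_2+\eta h)R^*\bigr)\\
&\ge\frac{\eta\kappa}{\sqrt\alpha}\Tr\bigl((G-G')\Gamma\Gamma^*G\Gamma\Gamma^*\bigr)-C\eta^2\sqrt\alpha\,\Lambda\\
&\ge(c\eta-C\eta^2)\sqrt\alpha\,\Lambda .
\end{align*}
In the last line the term containing $G'$ is $o(N)$ by independence, and $\Gamma\Gamma^*\ge c$. Choosing first $\eta$ and then $\alpha$ small, we conclude that
\begin{equation}\label{eq:negative}
\cQ(X,a',V)\le-c\sqrt\alpha\,\Lambda,\qquad\cN(a',V)\le C\Lambda .
\end{equation}

{\em Step 5: arbitrary sequences.} The only nonpolynomial operations above are the inverse and the inverse square root of Gram matrices, used to form $P$ and $W$. By (B), these Gram matrices (in orthonormal bases) are at least $\frac12$ with probability tending to one. We may therefore use the functions $\max(x,\frac12)^{-1}$ and $\max(x,\frac12)^{-1/2}$ instead.

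Now $a'$ and $V$ are defined for every selfadjoint pair $X$. They are obtained from $X,X',Z$ by block matrix algebra and continuous functional calculus, through a recipe independent of $N$. Hence $\cQ(X,a',V)/N$ and $\cN(a',V)/N$ are approximated, uniformly on norm bounded sets, by linear combinations of $k/N$ and normalized traces of words in $X,X',ZZ^*$. By asymptotic freeness of unitarily invariant matrices \cite[Section 5.4]{AGZ10}, their limits in probability are the same for the given sequence $X^N$ as for the GUE. So \eqref{eq:negative} holds for $X^N$, and \eqref{eq:witness} finishes the proof.
\end{proof}

We end by putting the upper and lower bounds together.

\begin{theorem}\label{thm:final}
Let $d\ge2$. Let $T^N$ be a Wigner ensemble with finite fourth moments or a tuple of independent Haar unitaries, and let $t$ be $s$ or $u$ accordingly. Write $\Delta_N=d_H(\cW_{n_N}(T^N),\cW_{n_N}(t))$. Almost surely, for every sequence of levels $n_N$,
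\[
\Delta_N\to0\quad\Longleftrightarrow\quad n_N/N\to0 .
\]
If $T^N$ is the GUE and $n_N/N\to\alpha\in(0,1)$, then almost surely
\[
c\sqrt\alpha\le\liminf_N\Delta_N\le\limsup_N\Delta_N\le(1+\sqrt d)\sqrt{12d\,\alpha\log(e/\alpha)},
\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Sufficiency is Theorems \ref{thm:wigner} and \ref{thm:haar}. A Wigner ensemble is almost surely bounded and convergent in distribution to $s$, by \cite[Section 5.4]{AGZ10} and the truncation in Theorem \ref{thm:wigner}. Necessity and the lower bound thus follow from Propositions \ref{prop:unitary} and \ref{prop:lower} and the monotonicity of $\ex_n$. The upper bound follows from Theorem \ref{thm:gue}, the Borel--Cantelli lemma, Lemma \ref{lem:inner}, and the value $\|s\|=1+\sqrt d$ computed in \cite{GS21}.
\end{proof}

We do not know whether the logarithm can be removed, or whether the GUE upper bound holds for the other ensembles.

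\end{document}
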